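\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=156mm,textheight=240mm,centering]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{treeproblem}{Problem (Stevanovi\'c; Fritscher--Hoppen--Trevisan)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\En}{\operatorname{E}}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\LEL}{\operatorname{LEL}}
\newcommand{\tr}{\operatorname{tr}}

\title{Equienergetic Trees and Equal Sums of Like Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

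\begin{document}

\begin{abstract}
We prove that there exist trees of the same order with equal Laplacian energy and different Laplacian spectra.
This answers a question left open by Stevanovi\'c and by Fritscher--Hoppen--Trevisan.
In fact, almost every tree has such a mate, and the mate can also be required to have the same energy and the same Laplacian-energy-like invariant, but a different adjacency spectrum.
For an absolute constant $\delta>0$ and every sufficiently large $n$, we construct $\exp(n^{\delta})$ trees of order $n$ that are pairwise related in this way.
The proof converts solutions of the Prouhet--Tarry--Escott problem of degree $10$ into exchanges of branches whose effect on both spectra is known exactly.
For the ordinary energy alone, we also obtain linearly many pairwise noncospectral equienergetic trees of order $n$ and maximum degree at most $3$, and $\exp(cn/\log n)$ such trees of maximum degree at most $13$.
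\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G$ be a finite simple graph of order $n$, with adjacency matrix $A(G)$, diagonal degree matrix $D(G)$, and average degree $\bar d$.
Let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $A(G)$, and let $\mu_1,\ldots,\mu_n$ be those of the Laplacian matrix $D(G)-A(G)$.
The \emph{energy}~\cite{Gutman1978}, the \emph{Laplacian energy}~\cite{GutmanZhou2006}, and the \emph{Laplacian-energy-like invariant}~\cite{LiuLiu2008} of $G$ are
\begin{equation}\label{eq:energies}
\En(G):=\sum_{i=1}^n|\lambda_i|,\qquad
\LE(G):=\sum_{i=1}^n|\mu_i-\bar d|,\qquad
\LEL(G):=\sum_{i=1}^n\sqrt{\mu_i}.
\end{equation}
The first of these originates in H\"uckel's molecular orbital theory; see~\cite{LiShiGutman2012} for an account of the subject.
Two graphs of the same order are called \emph{equienergetic} if their energies agree.
Cospectral graphs are equienergetic, so the examples of interest are noncospectral.
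The same applies to $\LE$ and $\LEL$, with the Laplacian spectrum in place of the adjacency spectrum.

Equienergetic graphs were introduced by Balakrishnan~\cite{Balakrishnan2004} and Brankov--Stevanovi\'c--Gutman~\cite{BSG2004}, and infinite families were soon found~\cite{Ramane2004}.
Trees have proved more difficult.
Individual pairs of noncospectral equienergetic trees were found by computer~\cite{BSG2004,MFRG2009}, among them pairs of \emph{chemical trees}, that is, trees of maximum degree at most $4$.
Gutman~\cite{Gutman2015} asked for a systematic construction, and Tang--Liu--Qin~\cite{TangLiuQin2024} gave infinitely many pairs of diameter $4$.
Since their diameter is fixed, these trees have unbounded degrees.

For the Laplacian energy, Stevanovi\'c~\cite{Stevanovic2009} constructed sets of $\Theta(n^2)$ noncospectral threshold graphs of order $n$ with a common value of $\LE$.
Fritscher--Hoppen--Trevisan~\cite{FHT2014} obtained sets of $\Theta(\sqrt n)$ unicyclic graphs with the same property.
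A computer search among small trees produced no example, and these papers left the following question open.

\begin{treeproblem}
Do there exist two trees of the same order that have equal Laplacian energy and different Laplacian spectra?
\end{treeproblem}

To our knowledge, no such pair has been found since.
We answer the question affirmatively, and our construction treats the three invariants in \eqref{eq:energies} at once.

\begin{definition}\label{def:mates}
Two graphs of the same order are called \emph{energy mates} if they have the same values of $\En$, $\LE$, and $\LEL$, their adjacency spectra are different, and their Laplacian spectra are different.
\end{definition}

We prove that every tree can be extended to arbitrarily many trees that are pairwise energy mates (Theorem~\ref{thm:main}).
For every sufficiently large $n$, this gives at least $\exp(n^{1/2000})$ such trees of order $n$.
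The same bound holds for unicyclic graphs, where it replaces $\Theta(\sqrt n)$ by a superpolynomial quantity (Corollary~\ref{cor:large-families}).
We also show that almost every tree has an energy mate that is a tree (Corollary~\ref{cor:almost-all}).
The construction is explicit, but the trees are far too large to be reached by enumeration.

Our method is to exchange the branches attached at one vertex.
Schwenk~\cite{Schwenk1973} used such an exchange to prove that almost every tree has a cospectral mate, and McKay~\cite{McKay1977} extended this to the Laplacian and other matrices.
Their exchanges preserve the whole spectrum.
We need exchanges that alter the multiplicities of a few prescribed eigenvalues and leave all the others in place.
We obtain them from a two-parameter family of rooted trees of height two whose Green functions split into two factors, one for each parameter (Lemma~\ref{lem:factorization}).
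Suitably weighted finite differences in the two parameters then annihilate the Green functions without annihilating the spectrum.

The resulting exchanges are indexed by solutions of the Prouhet--Tarry--Escott (PTE) problem of degree $10$, that is, by pairs of multisets of integers whose $k$-th power sums agree for $0\leq k\leq10$ (Theorem~\ref{thm:pte-trade}); see~\cite{BorweinIngalls1994} for this problem.
PTE solutions were used earlier by Aliste-Prieto--de Mier--Zamora~\cite{ADZ2017} to construct trees with equal restricted $U$-polynomials.
To preserve the three energies, we take a PTE solution built from the powers of a real quadratic unit.

For the ordinary energy, a simpler exchange transfers every relation between the energies of forests to trees, without increasing the maximum degree beyond $3$ or its original value (Proposition~\ref{prop:forests-to-trees}).
We deduce that there are more than $n/384$ pairwise noncospectral equienergetic trees of order $n$ and maximum degree at most $3$.
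In particular, there are arbitrarily large sets of such chemical trees.
With maximum degree at most $13$, the number rises to $\exp(cn/\log n)$ (Theorem~\ref{thm:bounded-degree}).
For comparison, there are only $\exp(O(n))$ trees of order $n$.

Section~\ref{sec:trades} constructs the exchanges, and Section~\ref{sec:mates} applies them to the problem above.
Section~\ref{sec:bounded} treats trees of bounded degree and lists some remaining problems.

We write $|G|$ for the order of $G$ and $\mathbf e_v$ for the standard basis vector indexed by a vertex $v$.
All implied constants are absolute.

\section{Trades of Branches}\label{sec:trades}

This section describes when the branches at a vertex can be exchanged with an effect on the spectrum that does not depend on the rest of the graph (Proposition~\ref{prop:exchange}).
We then construct such exchanges from PTE solutions (Theorem~\ref{thm:pte-trade}).

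\subsection{Branches, trades, and basic notions}

For $\tau\in\{0,1\}$, put
\[
M_\tau(G):=\tau D(G)-A(G),\qquad \phi_\tau(G):=\det\bigl(xI-M_\tau(G)\bigr).
\]
The zeros of $\phi_1(G)$ are the Laplacian eigenvalues of $G$, and the zeros of $\phi_0(G)$ are the negatives of its adjacency eigenvalues.

\begin{definition}[Branch]\label{def:branch}
A \emph{branch} is a tree $B$ with a distinguished vertex $o$, called its root.
Put
\[
N_\tau(B):=xI-M_\tau(B)-\tau\mathbf e_o\mathbf e_o^{\mathsf T},\qquad
\psi_\tau(B):=\det N_\tau(B),\qquad
g_\tau(B):=\bigl(N_\tau(B)^{-1}\bigr)_{oo}.
\]
We call $g_\tau(B)\in\Q(x)$ the \emph{Green function} of $B$.
For a vertex $v$ of a graph $G$ and a finite multiset $\mathcal B$ of branches, let $G[v;\mathcal B]$ be the graph obtained from $G$ and disjoint copies of the members of $\mathcal B$ by joining $v$ to each root.
\end{definition}

The term $\tau\mathbf e_o\mathbf e_o^{\mathsf T}$ accounts for the edge by which the branch is attached.
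The polynomial $\psi_\tau(B)$ is monic of degree $|B|$, and $g_\tau(B)=x^{-1}+O(x^{-2})$ as a Laurent series in $x^{-1}$.

\begin{lemma}\label{lem:schur}
Let $\mathcal B$ be a finite multiset of branches, and put $\sigma:=\sum_{B\in\mathcal B}(\tau+g_\tau(B))$.
\begin{enumerate}
\item[\rm(a)] For every graph $G$ and every vertex $v$ of $G$,
\[
\phi_\tau(G[v;\mathcal B])=\det\bigl(xI-M_\tau(G)-\sigma\mathbf e_v\mathbf e_v^{\mathsf T}\bigr)\prod_{B\in\mathcal B}\psi_\tau(B).
\]
\item[\rm(b)] If $Y$ is the branch obtained by joining a new root to the roots of the members of $\mathcal B$, then
\[
\frac1{g_\tau(Y)}=x-\tau-\sigma,\qquad
\psi_\tau(Y)=\frac1{g_\tau(Y)}\prod_{B\in\mathcal B}\psi_\tau(B).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $xI-M_\tau(G[v;\mathcal B])$ has diagonal blocks $xI-M_\tau(G)-\tau|\mathcal B|\mathbf e_v\mathbf e_v^{\mathsf T}$ and $N_\tau(B)$, $B\in\mathcal B$.
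Outside these blocks, its only nonzero entries are the entries $1$ linking $v$ to the roots.
Taking the Schur complement of the blocks $N_\tau(B)$ proves (a).
For $N_\tau(Y)$, the same Schur complement is the scalar $x-\tau-\sigma$, and its reciprocal is the root entry of $N_\tau(Y)^{-1}$.
This proves (b).
\end{proof}

\begin{definition}[Trade]\label{def:trade}
Let $\Xi=\sum_B\omega_B[B]$ be a finite formal integer combination of isomorphism classes of branches.
Its \emph{sides} $\Xi^+$ and $\Xi^-$ are the multisets containing $B$ with multiplicities $\max\{\omega_B,0\}$ and $\max\{-\omega_B,0\}$, respectively.
Put
\[
g_\tau(\Xi):=\sum_B\omega_Bg_\tau(B),\qquad
\psi_\tau(\Xi):=\prod_B\psi_\tau(B)^{\omega_B},\qquad
\|\Xi\|:=\sum_B|\omega_B|\,|B|.
\]
We call $\Xi$ a \emph{$\tau$-trade} if $g_\tau(\Xi)=0$, and a \emph{trade} if it is both a $0$-trade and a $1$-trade.
\end{definition}

The $\tau$-trades form an abelian group, and $\psi_\tau$ is a homomorphism from this group to $\Q(x)^\times$.

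\begin{proposition}\label{prop:exchange}
If $\Xi$ is a $\tau$-trade, then for every graph $G$ and every vertex $v$ of $G$,
\[
\frac{\phi_\tau(G[v;\Xi^+])}{\phi_\tau(G[v;\Xi^-])}=\psi_\tau(\Xi).
\]
\end{proposition}

\begin{proof}
The coefficient of $x^{-1}$ in $g_\tau(\Xi)$ is $\sum_B\omega_B$, so the two sides contain the same number of branches.
Hence they give the same function $\sigma$ in Lemma~\ref{lem:schur}(a), and the determinant cancels from the quotient.
\end{proof}

\subsection{Trades from PTE solutions}

For an integer $s\geq0$, define
\begin{equation}\label{eq:q}
q_{0,s}:=x^2-s,\qquad q_{1,s}:=x^2-(s+2)x+1.
\end{equation}
We record a PTE solution by the differences $e_s$ between the multiplicities of $s$ in its two multisets.
The aim of this subsection is the following theorem, in which $C:=6\cdot182^3$.

\begin{theorem}\label{thm:pte-trade}
Let $e_s$, $716\leq s\leq S$, be integers satisfying
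\begin{equation}\label{eq:pte}
\sum_se_ss^k=0\qquad(0\leq k\leq10).
\end{equation}
Then there exists a trade $\Xi$ such that
\[
\psi_\tau(\Xi)=\prod_sq_{\tau,s}^{\,Cs^3e_s}\quad(\tau=0,1),\qquad
\|\Xi\|=O\Bigl(S^{19}\sum_s|e_s|\Bigr).
\]
\end{theorem}

To handle both values of $\tau$ together, put
\[
z:=x-\tau,\qquad p:=\tau z+1,\qquad u:=z^2/p.
\]
Thus
\begin{equation}\label{eq:pu}
(p,u)=\begin{cases}(1,\,x^2),&\tau=0,\\(x,\,x+x^{-1}-2),&\tau=1,\end{cases}
\qquad q_{\tau,s}=z^2-sp=p(u-s).
\end{equation}
Let $K_{1,a}$ denote the star with $a$ leaves, rooted at its center.
The proof of Theorem~\ref{thm:pte-trade} rests on the following factorization.

\begin{lemma}\label{lem:factorization}
Let $s,a_1,a_2,a_3$ be positive integers, and let $w_1,w_2,w_3$ be integers such that
\begin{equation}\label{eq:weights}
\sum_{l=1}^3w_l=1,\qquad \sum_{l=1}^3a_lw_l=0,\qquad w_l(s-a_l)\geq0\quad(1\leq l\leq3).
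\end{equation}
Let $Y$ be the branch whose root is joined to $w_l(s-a_l)$ copies of $K_{1,a_l}$ for each $l$.
Then
\[
g_\tau(Y)=\frac{z}{(u-s)\bigl(p+W(u)\bigr)},\qquad\text{where}\quad
W(U):=\sum_{l=1}^3\frac{a_lw_l}{U-a_l}.
\]
\end{lemma}

\begin{proof}
Write $q_a$ for $q_{\tau,a}$.
A single vertex has Green function $1/z$, so Lemma~\ref{lem:schur}(b) gives
\[
\frac1{g_\tau(K_{1,a})}=z-a\Bigl(\tau+\frac1z\Bigr)=\frac{q_a}z.
\]
By \eqref{eq:weights}, the root of $Y$ has $\sum_lw_l(s-a_l)=s$ neighbors.
We also have $z^2(s-a)=sq_a-aq_s$ for every $a$.
Applying Lemma~\ref{lem:schur}(b) again, we obtain
\begin{align*}
\frac1{g_\tau(Y)}
&=z-\tau s-\frac1z\sum_{l=1}^3w_l\frac{z^2(s-a_l)}{q_{a_l}}\\
&=z-\tau s-\frac sz+\frac{q_s}z\sum_{l=1}^3\frac{a_lw_l}{q_{a_l}}
=\frac{q_s}z\Bigl(1+\sum_{l=1}^3\frac{a_lw_l}{q_{a_l}}\Bigr).
\end{align*}
Substituting $q_a=p(u-a)$ proves the lemma.
\end{proof}

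\begin{remark}
Fix $a_1,a_2,a_3$, and let each of $s$ and $(w_1,w_2,w_3)$ take $k$ values.
The lemma gives $k^2$ Green functions with only $O(k)$ poles in total, so they are linearly dependent when $k$ is large.
This count does not show that any of the dependences changes the spectrum.
The next lemma exhibits one that does.
\end{remark}

\begin{lemma}\label{lem:basic-trade}
For every integer $b\geq716$, there exists a trade $\Xi_b$ such that $\|\Xi_b\|=O(b^8)$ and
\[
\psi_\tau(\Xi_b)=\prod_{i=0}^{11}q_{\tau,b+i}^{\,C(b+i)^3(-1)^i\binom{11}i}\qquad(\tau=0,1).
\]
\end{lemma}

\begin{proof}
We first define $48$ branches and their coefficients, and then compute $g_\tau(\Xi_b)$ and $\psi_\tau(\Xi_b)$.

For an integer $r$, put
\[
(a_1,a_2,a_3):=(b-2,\ b-1,\ b+12),\qquad
(w_1,w_2,w_3):=(b-1-13r,\ 14r+2-b,\ -r).
\]
The two equalities in \eqref{eq:weights} hold for every $r$.
The inequalities hold whenever
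\begin{equation}\label{eq:range}
b\leq s\leq b+11,\qquad \frac{b-2}{14}\leq r\leq\frac{b-1}{13}.
\end{equation}
The interval for $r$ has length $(b+12)/182\geq4$, so it contains four consecutive integers $r_0,\ldots,r_0+3$.
For $(s,r)$ satisfying \eqref{eq:range}, let $Y_{s,r}$ and $W_r$ be the branch and the rational function in Lemma~\ref{lem:factorization}.
Note that $W_r$ does not depend on $s$.

Put $Q(U):=(U-a_1)(U-a_2)(U-a_3)$.
Since $\sum_la_lw_l=0$, the function $QW_r$ is a polynomial in $\Z[U]$ of degree at most $1$.
Moreover, $W_r(U)=-1+U\sum_lw_l/(U-a_l)$ and
\[
-\frac{13}{U-a_1}+\frac{14}{U-a_2}-\frac1{U-a_3}=-\frac{182}{Q(U)}.
\]
Hence
\begin{equation}\label{eq:linear-in-r}
Q(U)W_r(U)=Q(U)W_{r_0}(U)-182(r-r_0)U.
\end{equation}
Define
\[
\Omega_r(U):=Q(U)^3\bigl(1+W_r(U)\bigr)\bigl(1+(U+2)W_r(U)+W_r(U)^2\bigr).
\]
This is a polynomial in $\Z[U]$ of degree $9$.
By \eqref{eq:linear-in-r}, it is cubic in $r$, with leading coefficient $(-182U)^3$.
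Therefore
\begin{equation}\label{eq:third-difference}
\sum_{j=0}^3(-1)^j\binom3j\Omega_{r_0+j}(U)=CU^3.
\end{equation}
Now set
\[
\omega_{ij}:=(-1)^{i+j}\binom{11}i\binom3j\Omega_{r_0+j}(b+i),\qquad
\Xi_b:=\sum_{i=0}^{11}\sum_{j=0}^3\omega_{ij}\,[Y_{b+i,\,r_0+j}].
\]

We next show that $\Xi_b$ is a trade.
Put $P(U):=\prod_{i=0}^{11}(U-b-i)$.
Since $\deg\Omega_r<\deg P$, the partial fraction expansion of $\Omega_r/P$ reads
\[
\sum_{i=0}^{11}(-1)^i\binom{11}i\frac{\Omega_r(b+i)}{U-b-i}=-11!\,\frac{\Omega_r(U)}{P(U)}.
\]
Together with Lemma~\ref{lem:factorization}, this gives
\begin{equation}\label{eq:green-sum}
g_\tau(\Xi_b)=-\frac{11!\,z}{P(u)}\sum_{j=0}^3(-1)^j\binom3j\frac{\Omega_{r_0+j}(u)}{p+W_{r_0+j}(u)}.
\end{equation}
When $\tau=1$, we have $1+(u+2)W+W^2=(x+W)(x^{-1}+W)$ by \eqref{eq:pu}.
Consequently,
\[
\frac{\Omega_r(u)}{p+W_r(u)}=
\begin{cases}
Q(u)^3\bigl(1+(u+2)W_r(u)+W_r(u)^2\bigr),&\tau=0,\\
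Q(u)^3\bigl(1+W_r(u)\bigr)\bigl(x^{-1}+W_r(u)\bigr),&\tau=1.
\end{cases}
\]
In both cases, the right-hand side is a polynomial in $r$ of degree at most $2$ with coefficients in $\Q(x)$.
Its third difference vanishes, so \eqref{eq:green-sum} gives $g_\tau(\Xi_b)=0$.

We now compute $\psi_\tau(\Xi_b)$.
By Lemmas~\ref{lem:schur}(b) and~\ref{lem:factorization},
\begin{equation}\label{eq:psi-Y}
\psi_\tau(Y_{s,r})=q_{\tau,s}\cdot\frac{p+W_r(u)}{pz}\cdot\prod_{l=1}^3\psi_\tau(K_{1,a_l})^{w_l(s-a_l)}.
\end{equation}
The eleventh difference annihilates both $\Omega_r(U)$ and $U\Omega_r(U)$, so
\[
\sum_{i=0}^{11}\omega_{ij}=\sum_{i=0}^{11}\omega_{ij}(b+i)=0\qquad(0\leq j\leq3).
\]
For fixed $r$, the second factor in \eqref{eq:psi-Y} is independent of $s$, and the exponents in the third factor are affine functions of $s$.
Thus both factors cancel from $\psi_\tau(\Xi_b)$.
The remaining factor $q_{\tau,b+i}$ has exponent $\sum_j\omega_{ij}$, which equals $C(b+i)^3(-1)^i\binom{11}i$ by \eqref{eq:third-difference}.

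Finally, in the range \eqref{eq:range} we have $|Y_{s,r}|\leq1+s(b+13)=O(b^2)$, $Q(s)=O(1)$, and $W_r(s)=O(b^2)$.
Hence $\omega_{ij}=O(b^6)$ and $\|\Xi_b\|=O(b^8)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pte-trade}]
By \eqref{eq:pte}, the polynomial $\sum_se_sX^s$ vanishes to order at least $11$ at $X=1$.
Hence
\[
\sum_se_sX^s=(1-X)^{11}\sum_{b=716}^{S}\beta_bX^b
\]
with integers $\beta_b$.
Put $\Xi:=\sum_b\beta_b\Xi_b$.
By Lemma~\ref{lem:basic-trade}, this is a trade, and the exponent of $q_{\tau,s}$ in $\psi_\tau(\Xi)$ is
\[
Cs^3\sum_{b+i=s}\beta_b(-1)^i\binom{11}i=Cs^3e_s.
\]
The coefficient of $X^k$ in $(1-X)^{-11}$ is $\binom{k+10}{10}\leq(k+1)^{10}$.
Therefore $|\beta_b|\leq S^{10}\sum_s|e_s|$, and the bound for $\|\Xi\|$ follows from $\|\Xi_b\|=O(b^8)$.
\end{proof}

\section{From Trades to Trees with Equal Laplacian Energy}\label{sec:mates}

We now choose the PTE solution in Theorem~\ref{thm:pte-trade} so that the zeros of all the polynomials $q_{\tau,s}$ involved lie in one real quadratic field.
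The changes in the three energies then become sums of powers of a unit, which can be made to vanish together.

\subsection{PTE solutions from quadratic units}

For an integer $m\geq27$, let $\eta$ be the larger zero of $X^2-mX+1$, and put
\[
t_k:=\eta^k+\eta^{-k}\in\Z,\qquad s_k:=t_k^2-4=(\eta^k-\eta^{-k})^2\qquad(k\geq1).
\]
These numbers depend on $m$.
They satisfy $t_k\leq m^k$ and $716<m^2-4=s_1<s_2<\cdots$.
By \eqref{eq:q},
\begin{equation}\label{eq:zeros}
q_{0,s_k}=x^2-(\eta^k-\eta^{-k})^2,\qquad q_{1,s_k}=(x-\eta^{2k})(x-\eta^{-2k}).
\end{equation}
In the next proof, equal power sums of traces are deduced from equal character sums on the group generated by $\eta$.
This is an instance of the transfer described by Misawa--Sawa--\v{S}piranec~\cite[Section~2.5]{MSS2026}.

\begin{proposition}\label{prop:unit-trade}
For every integer $m\geq27$, there exist a trade $\Lambda_m$ and integers $c_1,\ldots,c_{42}$, with $c_1\neq0$, such that $\|\Lambda_m\|=O(m^{1806})$ and
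\begin{equation}\label{eq:unit-trade}
\psi_\tau(\Lambda_m)=\prod_{k=1}^{42}q_{\tau,s_k}^{\,c_k}\quad(\tau=0,1),\qquad
\sum_{k=1}^{42}c_k\eta^{kl}=0\quad(l\in\Z,\ |l|\leq2).
\end{equation}
\end{proposition}

\begin{proof}
Define integers $f_1,\ldots,f_{42}$ by
\[
\sum_{k=1}^{42}f_kX^k:=X(X-1)\prod_{l=1}^{20}(X^2-t_lX+1).
\]
Then $f_1=-1$ and $\sum_k|f_k|=O(m^{210})$.
This polynomial vanishes at $\eta^l$ for every integer $l$ with $|l|\leq20$.
Hence
\begin{equation}\label{eq:laurent}
\sum_{k=1}^{42}f_kH(\eta^k)=0
\end{equation}
for every Laurent polynomial $H$ whose exponents lie between $-20$ and $20$.

Taking $H(X)=(X-X^{-1})^{2j}$ gives $\sum_kf_ks_k^j=0$ for $0\leq j\leq10$.
We may therefore apply Theorem~\ref{thm:pte-trade} with $e_{s_k}:=f_k$, all other $e_s$ equal to zero, and $S:=s_{42}\leq m^{84}$.
We obtain a trade $\Lambda_m$ satisfying the first identity in \eqref{eq:unit-trade} with $c_k:=Cs_k^3f_k$, and $\|\Lambda_m\|=O(m^{19\cdot84+210})=O(m^{1806})$.
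The second identity is \eqref{eq:laurent} with $H(X)=C(X-X^{-1})^6X^l$.
\end{proof}

\subsection{Existence and abundance of energy mates}

Let $G$ be a graph with a vertex $v$, and let $N\geq27$ be an integer.
For $\boldsymbol\varepsilon=(\varepsilon_{27},\ldots,\varepsilon_N)\in\{+,-\}^{N-26}$, let $\mathcal B_{\boldsymbol\varepsilon}$ be the union, with multiplicities added, of the sides $\Lambda_m^{\varepsilon_m}$ for $27\leq m\leq N$.
Put
\[
G_{\boldsymbol\varepsilon}:=G[v;\mathcal B_{\boldsymbol\varepsilon}].
\]
If $G$ is a tree, then so is every $G_{\boldsymbol\varepsilon}$.
The following theorem therefore solves the problem stated in Section~\ref{sec:introduction}.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with at most one cycle.
Then the $2^{N-26}$ graphs $G_{\boldsymbol\varepsilon}$ are pairwise energy mates.
In particular, there exist trees of the same order with equal Laplacian energy and different Laplacian spectra.
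\end{theorem}

\begin{proof}
We first show that the order and the three energies do not depend on $\boldsymbol\varepsilon$.
It suffices to compare two graphs $G^+$ and $G^-$ whose sign vectors differ only in the coordinate $m$, where they are $+$ and $-$.
Apply Proposition~\ref{prop:exchange} to the graph obtained from $G$ by attaching all the other sides.
With the notation of Proposition~\ref{prop:unit-trade}, we get
\begin{equation}\label{eq:one-step}
\frac{\phi_\tau(G^+)}{\phi_\tau(G^-)}=\prod_{k=1}^{42}q_{\tau,s_k}^{\,c_k}\qquad(\tau=0,1).
\end{equation}
The right-hand side has degree $2\sum_kc_k=0$, so $|G^+|=|G^-|$.
Attaching a branch adds as many edges as vertices.
Hence $G^+$ and $G^-$ have the same average degree $\bar d$.
Both are connected, have at least two vertices, and contain at most one cycle, so
\[
\eta^{-2k}<1\leq\bar d\leq2<\eta^{2k}\qquad(k\geq1).
\]
Thus $|\eta^{2k}-\bar d|+|\eta^{-2k}-\bar d|=\eta^{2k}-\eta^{-2k}$.
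It follows from \eqref{eq:zeros} and \eqref{eq:one-step} that
\begin{align*}
\En(G^+)-\En(G^-)&=2\sum_kc_k(\eta^k-\eta^{-k}),\\
\LE(G^+)-\LE(G^-)&=\sum_kc_k(\eta^{2k}-\eta^{-2k}),\\
\LEL(G^+)-\LEL(G^-)&=\sum_kc_k(\eta^k+\eta^{-k}).
\end{align*}
All three sums vanish by \eqref{eq:unit-trade}.

We next show that the spectra are distinct.
Fix $\tau$.
The polynomials $q_{\tau,s}$ are pairwise coprime, because $q_{\tau,s}-q_{\tau,s'}=(s'-s)p$ and each $q_{\tau,s}$ is coprime to $p$.
Let $\boldsymbol\varepsilon\neq\boldsymbol\varepsilon'$.
Then $\phi_\tau(G_{\boldsymbol\varepsilon})/\phi_\tau(G_{\boldsymbol\varepsilon'})$ is a product of factors $\psi_\tau(\Lambda_m)^{\pm1}$, one for each $m$ with $\varepsilon_m\neq\varepsilon'_m$.
Let $m_0$ be the least such $m$.
The polynomial $q_{\tau,m_0^2-4}$ has nonzero exponent in $\psi_\tau(\Lambda_{m_0})$.
It does not occur in $\psi_\tau(\Lambda_m)$ for $m>m_0$, since all indices there are at least $m^2-4$.
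Hence $\phi_\tau(G_{\boldsymbol\varepsilon})\neq\phi_\tau(G_{\boldsymbol\varepsilon'})$.
\end{proof}

\begin{corollary}\label{cor:large-families}
For every sufficiently large integer $n$, there exist at least $\exp(n^{1/2000})$ trees of order $n$ that are pairwise energy mates.
The same holds for connected unicyclic graphs.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the total order $n_0$ of the branches in $\mathcal B_{\boldsymbol\varepsilon}$ does not depend on $\boldsymbol\varepsilon$.
By Proposition~\ref{prop:unit-trade}, $n_0=O(N^{1807})$.
Take $N:=\lfloor n^{1/1900}\rfloor$.
For large $n$, we have $n_0\leq n-3$ and $2^{N-26}\geq\exp(n^{1/2000})$.
Apply Theorem~\ref{thm:main} with $G$ a path or a cycle of order $n-n_0$.
\end{proof}

We use the limb theorem of Schwenk~\cite{Schwenk1973} in the following form.
For every nonempty finite multiset $\mathcal B$ of branches, the proportion of isomorphism classes of trees of order $n$ that can be written as $G[v;\mathcal B]$, for some tree $G$ and vertex $v$, tends to $1$ as $n\to\infty$.

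\begin{corollary}\label{cor:almost-all}
Fix an integer $k\geq2$.
The proportion of trees of order $n$ that belong to a set of $k$ trees which are pairwise energy mates tends to $1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Choose $N$ with $2^{N-26}\geq k$.
By the limb theorem, almost every tree has the form $G[v;\mathcal B_{(+,\ldots,+)}]$.
Now apply Theorem~\ref{thm:main} to $G$ and $v$.
\end{proof}

\section{Trees of Bounded Degree and Open Problems}\label{sec:bounded}

\subsection{Equienergetic trees of bounded degree}

In this subsection, we consider only the adjacency spectrum.
For a forest $F$, the polynomial $\phi(F):=\phi_0(F)$ is the usual characteristic polynomial, and for a branch $B$ we have $\psi_0(B)=\phi(B)$, whatever the root.
This freedom in the choice of the root yields much smaller trades.
We write $[T,y]$ for the tree $T$ rooted at $y$.

\begin{theorem}\label{thm:bounded-degree}
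There exists a constant $c>0$ such that the following hold.
\begin{enumerate}
\item[\rm(a)] For all integers $k\geq1$ and $n\geq384k$, there exist $k+1$ pairwise noncospectral equienergetic trees of order $n$ and maximum degree at most $3$.
\item[\rm(b)] For every sufficiently large integer $n$, there exist at least $\exp(cn/\log n)$ pairwise noncospectral equienergetic trees of order $n$ and maximum degree at most $13$.
\end{enumerate}
\end{theorem}

We first reduce the construction of trees to the construction of forests.

\begin{lemma}\label{lem:doubling}
Let $\Delta\geq3$, and let $B$ be a tree of maximum degree at most $\Delta$ with $|B|\geq2$.
There exist $0$-trades $\Gamma_1,\Gamma_2$ such that
\[
\psi_0(\Gamma_1)\psi_0(\Gamma_2)=\bigl(\phi(B)/x\bigr)^2.
\]
Each of their sides consists of two branches, and each of these branches has order at most $2|B|+1$, maximum degree at most $\Delta$, and a root of degree at most $2$.
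\end{lemma}

\begin{proof}
Choose distinct leaves $v,y$ of $B$, and put $R:=(xI+A(B))^{-1}$ and $h:=x-2R_{vv}$.

Let $T$ be obtained from two copies of $B$ by joining both copies of $v$ to a new vertex $o$.
We regard $y$ as a vertex of the first copy.
The Schur complement of the two copies of $B$ in $xI+A(T)$ is $h$.
The block inversion formula therefore gives
\[
\phi(T)=\phi(B)^2h,\qquad g_0([T,o])=\frac1h,\qquad g_0([T,y])=R_{yy}+\frac{R_{yv}^2}h.
\]

Let $T'$ be obtained from $B$ by joining two new leaves to $v$, and let $\ell$ be one of them.
The Schur complement of $B$ in $xI+A(T')$ is a $2\times2$ matrix with eigenvalue $h$ on $(1,1)^{\mathsf T}$ and eigenvalue $x$ on $(1,-1)^{\mathsf T}$.
Hence
\[
\phi(T')=\phi(B)xh,\qquad g_0([T',\ell])=\frac12\Bigl(\frac1h+\frac1x\Bigr),\qquad g_0([T',y])=R_{yy}+\frac{2R_{yv}^2}h.
\]

Let $K_1$ be the branch with one vertex.
The formulas above show that
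\[
\Gamma_1:=2[T,y]-[T',y]-[B,y],\qquad \Gamma_2:=[T,o]+[K_1]-2[T',\ell]
\]
are $0$-trades with $\psi_0(\Gamma_1)=\phi(B)^2h/x$ and $\psi_0(\Gamma_2)=1/(xh)$.
The assertions on orders and degrees follow from the construction.
\end{proof}

For a forest $F$, put $\Phi(F):=\prod_B\bigl(\phi(B)/x\bigr)$, where $B$ runs over the components of $F$.
The degree of this rational function is the number of edges of $F$.

\begin{proposition}\label{prop:forests-to-trees}
Let $\Delta\geq3$, and let $(F_i,F'_i)_{i\in J}$ be a finite family of pairs of forests without isolated vertices and of maximum degree at most $\Delta$.
Put $N:=\sum_{i\in J}(|F_i|+|F'_i|)$, and suppose that $N>0$.
For every integer $n\geq12N$, there exist trees $T_I$, $I\subseteq J$, of maximum degree at most $\Delta$ such that $|T_\varnothing|=n$ and
\begin{equation}\label{eq:forest-ratio}
\frac{\phi(T_I)}{\phi(T_\varnothing)}=\prod_{i\in I}\Bigl(\frac{\Phi(F_i)}{\Phi(F'_i)}\Bigr)^2.
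\end{equation}
In particular, if $\En(F_i)=\En(F'_i)$ for every $i$, then all the trees $T_I$ have the same energy.
\end{proposition}

\begin{proof}
For each component of $F_i$, take the $0$-trades $\Gamma_1,\Gamma_2$ of Lemma~\ref{lem:doubling}.
For each component of $F'_i$, take $-\Gamma_1,-\Gamma_2$.
We say that these trades have index $i$.
Since every component has at least two vertices, there are at most $N$ trades in all.
A side arising from a component $B$ has total order at most $4|B|+2\leq5|B|$, so the negative sides have total order $n_0\leq10N$.

Since $n-n_0\geq2N$, there is a tree $G$ of order $n-n_0$ and maximum degree at most $3$ with at least $N$ leaves.
For example, join a leaf to each vertex of a path of order $N$, and then subdivide an edge as often as necessary.
Assign distinct leaves of $G$ to the trades.
To form $T_I$, attach at each assigned leaf the positive side of its trade if the index lies in $I$, and the negative side otherwise.
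The assigned leaves and the attached roots then have degree at most $3$.
Applying Proposition~\ref{prop:exchange} at one leaf at a time gives \eqref{eq:forest-ratio}.
\end{proof}

For part (b), we also need many small trees with distinct largest eigenvalues.
For $k\geq1$ and $\boldsymbol\delta\in\{0,1\}^k$, let $Z_{\boldsymbol\delta}$ be obtained from a path $v_0v_1\cdots v_k$ by joining $8$ leaves to $v_0$ and $\delta_i$ leaves to $v_i$ for $1\leq i\leq k$.

\begin{lemma}\label{lem:radii}
For fixed $k$, the $2^k$ trees $Z_{\boldsymbol\delta}$ have pairwise distinct largest eigenvalues.
\end{lemma}

\begin{proof}
For $1\leq i\leq k$, let $B_i$ be the component of $Z_{\boldsymbol\delta}-v_{i-1}$ containing $v_i$, rooted at $v_i$.
Put $\gamma_i:=xg_0(B_i)$ and $\gamma_{k+1}:=0$.
By Lemma~\ref{lem:schur}(b),
\begin{equation}\label{eq:gamma}
\frac1{\gamma_i}=1-\frac{\delta_i+\gamma_{i+1}}{x^2},\qquad
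\phi(Z_{\boldsymbol\delta})=x^7\phi(B_1)(x^2-8-\gamma_1).
\end{equation}
For real $x\geq3$, downward induction on $i$ gives $1\leq\gamma_i\leq3/2$ and $\phi(B_i)>0$.
The largest eigenvalue $\lambda$ of $Z_{\boldsymbol\delta}$ is at least $3$, because $v_0$ has degree $9$.
Hence $\gamma_1(\lambda)=\lambda^2-8$.

By \eqref{eq:gamma}, the numbers $\lambda$ and $\gamma_i(\lambda)$ determine $\delta_i+\gamma_{i+1}(\lambda)$.
The second summand lies in $[1,3/2]$ if $i<k$ and is zero if $i=k$, so both summands are determined.
Thus $\lambda$ determines $\delta_1,\ldots,\delta_k$ successively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded-degree}]
For (a), let $P_j$ be the path of order $j$.
Let $H_6$ be obtained by joining the centers of two copies of $P_3$, and let $H_{10}$ be obtained by joining a new vertex to the centers of three copies of $P_3$.
Then
\begin{gather*}
\phi(P_2)=x^2-1,\qquad \phi(P_3)=x(x^2-2),\qquad \phi(P_4)=x^4-3x^2+1,\\
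\phi(H_6)=x^2(x^2-1)(x^2-4),\qquad \phi(H_{10})=x^4(x^2-2)^2(x^2-5).
\end{gather*}
Each of the forests
\[
F:=H_{10}\sqcup3P_2,\qquad F':=H_6\sqcup P_4\sqcup2P_3
\]
has $16$ vertices, $12$ edges, maximum degree $3$, and energy $6+4\sqrt2+2\sqrt5$.
Apply Proposition~\ref{prop:forests-to-trees} to $k$ copies of the pair $(F,F')$, so that $12N=384k$.
All the trees $T_I$ have order $n$ and the same energy.
Since $\sqrt5$ is an eigenvalue of $F$ but not of $F'$, sets $I$ of different sizes give different spectra.

For (b), let $Z$ be a tree with color classes $V_1,V_2$, and let $R$ be its $V_1\times V_2$ biadjacency matrix.
Let $Z^{(j)}$ be obtained by joining four leaves to each vertex of $V_j$, and let $Z^\circ$ be obtained by joining one leaf to every vertex.
The spectra of these trees are well known; for $Z^{(j)}$, compare~\cite[Lemma~2.8]{Csikvari2010}.
The tree $Z^{(1)}$ has biadjacency matrix $(R\ I\ I\ I\ I)$, so its positive eigenvalues are the eigenvalues of $(RR^{\mathsf T}+4I)^{1/2}$.
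Likewise, those of $Z^{(2)}$ are the eigenvalues of $(R^{\mathsf T}R+4I)^{1/2}$.
Each eigenvalue $\theta$ of $Z$ gives the two eigenvalues $(\theta\pm\sqrt{\theta^2+4})/2$ of $Z^\circ$, which have opposite signs.
Since $A(Z)^2=RR^{\mathsf T}\oplus R^{\mathsf T}R$, we obtain
\[
\En(Z^{(1)})+\En(Z^{(2)})=2\tr\bigl(A(Z)^2+4I\bigr)^{1/2}=2\En(Z^\circ).
\]

For $\boldsymbol\delta\in J:=\{0,1\}^k$, put
\[
F_{\boldsymbol\delta}:=Z_{\boldsymbol\delta}^{(1)}\sqcup Z_{\boldsymbol\delta}^{(2)},\qquad
F'_{\boldsymbol\delta}:=Z_{\boldsymbol\delta}^\circ\sqcup Z_{\boldsymbol\delta}^\circ.
\]
These two forests have equal energy and maximum degree at most $13$.
The total order $N$ of all these forests is at most $10(2k+9)2^k$.
Let $\lambda_{\boldsymbol\delta}$ be the largest eigenvalue of $Z_{\boldsymbol\delta}$.
The function $\Phi(F_{\boldsymbol\delta})/\Phi(F'_{\boldsymbol\delta})$ has a zero at $(\lambda_{\boldsymbol\delta}^2+4)^{1/2}$ and no larger zero or pole.
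If $I\neq I'$, Lemma~\ref{lem:radii} gives a unique $\boldsymbol\delta$ in their symmetric difference for which $\lambda_{\boldsymbol\delta}$ is largest.
The products in \eqref{eq:forest-ratio} for $I$ and $I'$ then have different orders at $(\lambda_{\boldsymbol\delta}^2+4)^{1/2}$.
Thus the $2^{2^k}$ products are pairwise distinct.

Given a large integer $n$, let $k$ be the largest integer with $140(2k+9)2^k\leq n$.
Then $n\geq14N$, and $2^k$ is at least a positive constant times $n/\log n$.
The degrees of the products lie between $-2N$ and $2N$, so at least $2^{2^k}/n$ of them have a common degree $d$.
Apply Proposition~\ref{prop:forests-to-trees} with $|T_\varnothing|=n-d\geq12N$.
The corresponding trees $T_I$ have order $n$, equal energies, and distinct spectra.
\end{proof}

\subsection{Open problems}

The trees in Theorem~\ref{thm:main} have very large order and maximum degree.
The proof of Lemma~\ref{lem:doubling} does not carry over to the Laplacian, because $\psi_1(B)$ depends on the root of $B$.

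\begin{problem}
\begin{enumerate}
\item Determine the least order of a pair of trees with equal Laplacian energy and different Laplacian spectra.
\item Decide whether there is such a pair of chemical trees.
\end{enumerate}
\end{problem}

\begin{center}
* * *
\end{center}

Let $\nu_{\En}(n)$ be the largest number of distinct adjacency spectra among trees of order $n$ with a common energy.
Define $\nu_{\LE}(n)$ in the same way, using Laplacian spectra and the Laplacian energy.
For large $n$, Theorem~\ref{thm:bounded-degree} and Corollary~\ref{cor:large-families} give
\[
\frac{cn}{\log n}\leq\log\nu_{\En}(n)=O(n),\qquad n^{1/2000}\leq\log\nu_{\LE}(n)=O(n).
\]

\begin{problem}
Decide whether $\log\nu_{\En}(n)=o(n)$, and whether $\log\nu_{\LE}(n)=n^{1-o(1)}$.
\end{problem}

\end{document}
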